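# MINIMAX RATES FOR NONPARAMETRIC INSTRUMENTAL REGRESSION WITH UNKNOWN EIGENFUNCTIONS

Claude

*Autonomous unpublished manuscript*

We determine the minimax convergence rate for nonparametric instrumental-variables regression over the classes of Hall and Horowitz. The result covers every degree of ill-posedness, every smoothness of the regression function, and every smoothness of the joint density of regressor and instrument. The rate is the sum of the known-operator rate and a second term, which is the price of estimating the eigenfunctions. We obtain the analogous result under a source condition. A split-sample estimator attains both rates and adapts, without logarithmic loss, to everything except the smoothness of the density. It adapts to that as well above an explicit threshold, and we show that no estimator can do so throughout.

**1. Introduction.** Suppose we observe $n$ independent copies of $(X,W,Y)$, where

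$$Y=g(X)+U,\qquad E(U|W)=0, \tag{1.1}$$

and wish to estimate $g$. The regressor $X$ and the instrument $W$ take values in $[0,1]^p$. Recovering $g$ amounts to inverting a compact operator $T$, built from the joint density $f$ of $(X,W)$. Since $f$ is unknown, so are the eigenvalues $\lambda_j$ and eigenfunctions $\phi_j$ of $T$.

Hall and Horowitz [13] considered the case where $p=1$, $\lambda_j\asymp j^{-\alpha}$ and $|\int g\phi_j|\le Cj^{-\beta}$. They showed that a ridge estimator has mean integrated squared error of order $n^{-(2\beta-1)/(2\beta+\alpha)}$, the best rate available when $T$ is known. Their Theorem 4.1 requires $\beta-\frac12\le\alpha<2\beta$, a summability condition on the Fourier coefficients of $f$, and $r$ bounded derivatives of $f$, where

$$r\ge\max\{2,\ (2\alpha+2\beta-1)/(2\beta-\alpha)\}. \tag{1.2}$$

We shall see in Section 3.1 that these requirements are compatible only if $r\ge4$ and $\alpha>9$.

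In this paper we remove the restrictions. Let $f$ have Hölder smoothness $r>0$, and put $\delta_n=n^{-r/(2r+p)}$. We prove that, for all parameter values for which the model can hold, the minimax risk has exact order

$$R_n=n^{-(2\beta-1)/(2\beta+\alpha)}+\sum_{j\ge1}j^{-2\beta}\min(1,\delta_n^2j^\alpha). \tag{1.3}$$

The second term arises because $\phi_j$ enters $f$ multiplied by $\lambda_j^{1/2}$, and so can be located only to within $\delta_n\lambda_j^{-1/2}$. This term can dominate, both for rough $g$ and for smooth $g$. Formula (1.3) gives a necessary and sufficient condition on $r$ for the rate of [13] to be attainable. Throughout the range of $\alpha$ and $\beta$ considered there, one derivative is enough.

Later work has mainly followed two paths. The first measures the smoothness of $g$ in a known basis or reproducing kernel space, and ties that scale to $T$ by a link condition. Optimal rates in this setting were obtained by Chen and Reiss [7], Chen and Christensen [5] and Meunier, Li, Christensen and Gretton [18]; see also Baquet and Van Bever [3]. Adaptive procedures were given by Johannes and Schwarz [15] and Chen, Christensen and Kankanala [6]. Efromovich and Koltchinskii [10] and Hoffmann and Reiss [14] gave minimax results, also relative to a known basis, for white-noise models with an imperfectly observed operator. No known basis plays this role in the classes of [13], and (1.3) shows that the difference matters.

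The second path retains the unknown eigenfunctions and assumes a source condition, $g=T^{\nu/2}h$ with $\|h\|$ bounded. Upper bounds are due to Darolles, Fan, Florens and Renault [9] and Johannes, Van Bellegem and Vanhems [16]. For general function classes they are due to Bennett et al. [4], Ghassami, Robins and Rotnitzky [11] and Tan and Syrgkanis [22]. When the critical radii in the last three papers are of order $\delta_n$, as they are for a Hölder ball, the resulting bounds are no smaller than $\delta_n^{2\nu/(\nu+1)}$. We find the minimax rate under a source condition with Hölder $f$, and it is strictly faster than this for all $\nu$ and $r$. To our knowledge, no earlier lower bound for either type of class reflects the cost of estimating the eigenfunctions.

The ingredients of our estimator are familiar. Instrumental regression on estimated singular functions has been studied by Meunier, Moulin, Wornbard, Kostic and Gretton [19], and split-sample instruments by Angrist and Krueger [1]. Our tuning rules follow Lepski [17] and Goldenshluger and Lepski [12]. What is new is an analysis, free of conditions on eigenvalue spacings, that is sharp in every regime, together with the lower bounds.

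**2. Model and estimators.**

2.1. *Model.* Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,1]^p$. For operators $\|\cdot\|$ is the operator norm, and for vectors $|\cdot|$ is the Euclidean norm. Define

$$(A\psi)(w)=\int f(x,w)\psi(x)\,dx,\qquad T=A^*A.$$

By (1.1), $E\{Ya(W)\}=\langle a,Ag\rangle$ for bounded $a$. We assume that $T$ is nonsingular, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots>0$ and an orthonormal eigenbasis $\phi_1,\phi_2,\ldots$. Put $s_j=\lambda_j^{1/2}$, $\psi_j=A\phi_j/s_j$ and $b_j=\langle g,\phi_j\rangle$.

2.2. *Split-sample estimator.* Fix an integer $r_0\ge r$, and a number $D\ge1$ that bounds $f$, $E(Y^2|W)$ and $\|g\|$. The constants $\kappa,\kappa_1\ge1$ below are taken sufficiently large, depending only on $D$, $r_0$ and $p$. We may suppose that $n$ is even.

Divide $[0,1]^p$ into $2^{lp}$ equal cubes. Let $V_K$, of dimension $K=r_0^p2^{lp}$, consist of the functions that on each cube are polynomials of degree less than $r_0$ in each variable. Let $P_K$ be the orthogonal projection onto $V_K$, and put $A_K=P_KAP_K$. For a constant $c$ depending only on $r_0$ and $p$,

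$$\sup|P_Ka|\le cK^{1/2}\|a\|,\qquad \sup|P_Ka|\le c\sup|a|. \tag{2.1}$$

Let $\mathcal K$ be the set of these dimensions that lie in $[\log n,\ n/\log^2n]$, and put $\eta_K=\kappa(K/n)^{1/2}$. Estimate $A_K$ from the first half of the sample by the operator $\hat A_K$ satisfying

$$\langle a,\hat A_Kh\rangle=\frac2n\sum_{i\le n/2}(P_Ka)(W_i)\,(P_Kh)(X_i).$$

Given $K$, let $\hat s_1\ge\hat s_2\ge\cdots$ be the singular values of $\hat A_K$, with $\hat A_K\hat\phi_j=\hat s_j\hat\psi_j$. For a threshold $t$ in $\mathcal T=\{1,\frac12,\frac14,\ldots\}\cap[4\eta_K,1]$, put $J_t=\#\{j:\hat s_j\ge t\}$. Let $\hat\Phi(x)$ and $\hat\Psi(w)$ be the column vectors formed by $\hat\phi_j(x)$ and $\hat\psi_j(w)$, for $j\le J_t$.

These serve as regressors and instruments for the second half of the sample. With $\tilde Y_i=Y_i\,I\{|Y_i|\,|\hat\Psi(W_i)|\le n^{1/2}\}$, define

$$\hat Q=\frac2n\sum_{i>n/2}\hat\Psi(W_i)\hat\Phi(X_i)^\top,\qquad \hat\mu=\frac2n\sum_{i>n/2}\hat\Psi(W_i)\tilde Y_i,\qquad \hat g_t(x)=\hat\Phi(x)^\top\hat Q^{-1}\hat\mu .$$

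We take $\hat g_t=0$ if $J_t=0$ or $\hat Q$ is singular. The truncation of $Y_i$ allows us to assume only two moments.

2.3. *Choice of smoothing parameters.* Put

$$v_t=\kappa_1t^{-1}\{(J_t+\log^2n)/n\}^{1/2},\qquad H(t)=\max_{t'\in\mathcal T,\ t'\le t}\big(\|\hat g_t-\hat g_{t'}\|-2v_{t'}\big)_+ .$$

Let $\hat t$ minimize $H(t)+2v_t$ over $\mathcal T$. Our estimator $\hat g$ is the projection of $\hat g_{\hat t}$ onto the ball of radius $D$ in $L_2$.

If $r$ is known we take $K=K_r$, the least element of $\mathcal K$ exceeding $n^{p/(2r+p)}$. Otherwise we take

$$\hat K=\min\{K\in\mathcal K:\ \|\hat A_K-\hat A_{K'}\|\le4\eta_{K'}\text{ for all }K'\in\mathcal K\text{ with }K'\ge K\}.$$

**3. Theoretical properties.**

3.1. *Regularity conditions.* Let $C,r,\alpha,\nu>0$ and $\beta>\frac12$.

A.1. The data are independent copies of $(X,W,Y)$, model (1.1) holds, $T$ is nonsingular, and $E(Y^2|W)\le C$.

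A.2. With $r'=\lceil r\rceil-1$, the partial derivatives of $f$ of orders $0,\ldots,r'$ are bounded by $C$, and those of order $r'$ are Hölder continuous with exponent $r-r'$ and constant $C$.

A.3. For some choice of the eigenbasis, $C^{-1}j^{-\alpha}\le\lambda_j\le Cj^{-\alpha}$ and $|b_j|\le Cj^{-\beta}$ for all $j$.

A.4. $\sum_j\lambda_j^{-\nu}b_j^2\le C$.

Let $\mathcal P$ be the class of distributions satisfying A.1–A.3, and $\mathcal S$ the class satisfying A.1, A.2 and A.4. Let $\mathcal G\subset\mathcal P$ be the subclass in which, in addition,

$$E(Y^2|X,W)\le C,\qquad \sum_k|d_{jk}|\le Cj^{-\alpha/2},\quad\text{where } d_{jk}=\langle A\phi_j,\phi_k\rangle,$$

and $f$ is $r$ times continuously differentiable if $r$ is an integer. Since $\lambda_j=\sum_kd_{jk}^2$, the class in [13] is $\mathcal G$ with $p=1$, apart from the value of $C$.

Taylor's theorem and the Eckart–Young theorem give, in Hilbert–Schmidt norm,

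$$\sum_{j>K}\lambda_j\le\|A-A_K\|_{HS}^2\le\text{const.}\,K^{-2r/p}. \tag{3.1}$$

Hence $\lambda_j=O(j^{-\alpha_0})$, where $\alpha_0=1+2r/p$. If $r$ is an integer then $f$ lies in the Sobolev space $H^r$, in which smooth functions are dense. Polynomials of one degree higher then improve the right side of (3.1) to $o(K^{-2r/p})$.

Thus $\mathcal P$ is empty unless $\alpha\ge\alpha_0$, with strict inequality when $r$ is an integer. We call such parameters *admissible*. Section 4.3 shows that $\mathcal G$ is nonempty for all admissible parameters when $C$ is large.

In the setting of [13], (1.2) and $\beta\le\alpha+\frac12$ give $r\ge\max\{2,4\alpha/(\alpha+1)\}$. Admissibility then forces $\alpha>5$, hence $r\ge4$, and hence $\alpha>9$.

3.2. *Convergence rates.* In Theorems 3.1–3.3 we assume that $r\le r_0$ and that the bound $D$ is valid throughout the class.

THEOREM 3.1. *For all admissible $(\alpha,\beta,r)$, the estimator with $K=K_r$ satisfies*

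$$\sup_{G\in\mathcal P}E_G\|\hat g-g\|^2=O(R_n).$$

The estimator does not use $\alpha$ or $\beta$. The series in (1.3) has exact order

$$\delta_n^{2(2\beta-1)/\alpha}\ \text{ if }2\beta-1<\alpha,\qquad \delta_n^2\log n\ \text{ if }2\beta-1=\alpha,\qquad \delta_n^2\ \text{ if }2\beta-1>\alpha. \tag{3.2}$$

Therefore $R_n\asymp n^{-(2\beta-1)/(2\beta+\alpha)}$ if and only if

$$r\ge r^*\equiv\frac p2\max\Big(\frac{\alpha}{2\beta},\ \frac{2\beta-1}{\alpha+1}\Big),$$

with strict inequality required when $2\beta-1=\alpha$. If $\beta-\frac12\le\alpha<2\beta$, then $r^*<p$.

THEOREM 3.2. *For all $\nu,r>0$, the same estimator satisfies*

$$\sup_{G\in\mathcal S}E_G\|\hat g-g\|^2=O(R_n'),\qquad R_n'=n^{-\nu/(\nu+1+1/\alpha_0)}+\delta_n^{2\min(\nu,1)}.$$

For example, when $p=r=\nu=1$ we have $R_n'\asymp n^{-3/7}$, whereas $\delta_n^{2\nu/(\nu+1)}=n^{-1/3}$.

THEOREM 3.3. *The conclusion of Theorem 3.1 holds with $K=\hat K$, provided*

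$$2r\min(2\beta,\alpha+1)>p\alpha. \tag{3.3}$$

Condition (3.3) holds whenever $r>r^*$. In particular, when $p=1$ a single estimator attains the rate of [13] over the whole range of $\alpha$ and $\beta$ treated there, for $1\le r\le r_0$.

3.3. *Optimality.* Below, infima are over all estimators $\check g$, and $C$ is sufficiently large, depending on $p$ and the exponents.

THEOREM 3.4. *For all admissible $(\alpha,\beta,r)$, and for all $\nu,r>0$, respectively,*

$$\liminf_{n\to\infty}R_n^{-1}\inf_{\check g}\sup_{G\in\mathcal G}E_G\|\check g-g\|^2>0,\qquad \liminf_{n\to\infty}(R_n')^{-1}\inf_{\check g}\sup_{G\in\mathcal S}E_G\|\check g-g\|^2>0.$$

Thus $R_n$ is the minimax rate over both $\mathcal G$ and $\mathcal P$, and $R_n'$ is the minimax rate over $\mathcal S$. The distributions in the proof have uniform marginals. The lower bounds therefore also apply when the $L_2$ spaces are weighted by the marginal laws, as in [9].

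Our last result shows that (3.3) cannot simply be deleted, whatever estimator is used.

THEOREM 3.5. *Let $p=1$, and let $\mathcal G_1$ and $\mathcal G_2$ denote $\mathcal G$ with $(\alpha,\beta,r)=(40,1,12)$ and $(40,2,1)$. Their minimax rates are $n^{-1/42}$ and $n^{-1/20}$, but*

$$\liminf_{n\to\infty}n^{1/45}\inf_{\check g}\sup_{G\in\mathcal G_1\cup\mathcal G_2}E_G\|\check g-g\|^2>0.$$

We do not claim that (3.3) is the exact boundary for adaptation to $r$. Nor do we treat exogenous covariates, or instruments whose dimension differs from that of $X$.

**4. Technical arguments.** Throughout, $n$ is large and $\delta=\delta_n$. The letter $c$ denotes a positive constant, which may change between appearances and is uniform over the class considered.

4.1. *Three lemmas.* We use Talagrand's inequality in the following form [8]. Let $\bar\xi$ be the mean of $m$ independent, identically distributed, centered random elements of a finite-dimensional normed space. Suppose each has norm at most $M$, and that every linear functional of norm one has variance at most $\sigma^2$. Then, with probability at least $1-e^{-x}$,

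$$\|\bar\xi\|\le2E\|\bar\xi\|+c\{\sigma(x/m)^{1/2}+Mx/m\}. \tag{4.1}$$

We also use Theorem 3.1 of Bandeira and van Handel [2]. If $Z$ is an $m\times m$ matrix with independent $N(0,\sigma_{jk}^2)$ entries, then

$$E\|Z\|\le c\Big\{\max_j\Big(\sum_k\sigma_{jk}^2\Big)^{1/2}+\max_k\Big(\sum_j\sigma_{jk}^2\Big)^{1/2}+\max_{j,k}\sigma_{jk}\,(\log m)^{1/2}\Big\}. \tag{4.2}$$

Let $\tilde A_K$ be the version of $\hat A_K$ computed from the second half of the sample.

LEMMA 4.1. *With probability $1-O(n^{-1})$, both $\|\hat A_K-A_K\|$ and $\|\tilde A_K-A_K\|$ are at most $\eta_K$ for all $K\in\mathcal K$.*

PROOF. Let $\chi$ be the vector of orthonormal tensor Legendre polynomials on the cubes. Gaussian symmetrization gives

$$E\|\hat A_K-A_K\|\le cn^{-1}E\Big\|\sum_{i\le n/2}\gamma_i\,\chi(W_i)\chi(X_i)^\top\Big\|,$$

where the $\gamma_i$ are independent $N(0,1)$ variables, independent of the data.

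Fixing the polynomial degrees on both sides splits this matrix into $r_0^{2p}$ submatrices, each indexed by pairs of cubes $(I,I')$. Given the data, the entries of a submatrix are independent and Gaussian. Their variances are at most $cK^2n_{II'}$, where $n_{II'}$ counts the points $(W_i,X_i)$ in $I\times I'$.

These counts, and their row and column sums, are binomial, and $f\le D$. Hence $E\max n_{II'}\le c(nK^{-2}+\log n)$, and the largest row or column sum has mean at most $c(nK^{-1}+\log n)$. By (4.2), and since $K\le n/\log^2n$,

$$E\|\hat A_K-A_K\|\le cKn^{-1}\big[(n/K)^{1/2}+\{(nK^{-2}+\log n)\log K\}^{1/2}\big]\le c(K/n)^{1/2}.$$

For $a,h\in V_K$ of norm one, $E\{a(W)^2h(X)^2\}\le D$. We may thus apply (4.1) with $\sigma^2=D$, $M=cK$ and $x=2\log n$. The additional terms are at most $c(K/n)^{1/2}$, and $\mathcal K$ has $O(\log n)$ elements. The same argument applies to $\tilde A_K$. $\square$

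From now on $K$ is $K_r$ or $\hat K$, so it depends only on the first half of the sample. Put $\hat A=\hat A_K$ and $\Delta=\|\hat A-A\|$. Let $\hat\Pi_t$ be the projection onto the span of $\hat\phi_1,\ldots,\hat\phi_{J_t}$, and put $\rho_t=\|g-\hat\Pi_tg\|$. The next lemma is a weighted form of the argument of Wedin [24].

LEMMA 4.2. *For every $t>0$,*

$$\rho_t\le\Big(\sum_{s_j<2t}b_j^2\Big)^{1/2}+2\Delta\Big(\sum_{s_j\ge2t}b_j^2/\lambda_j\Big)^{1/2}.$$

PROOF. Let $\Phi$ and $\Psi$ be the isometries from Euclidean space into $L_2$ whose columns are the $\phi_j$ and $\psi_j$ with $s_j\ge2t$. Let $S$ be the diagonal matrix of those $s_j$, so that $A\Phi=\Psi S$ and $A^*\Psi=\Phi S$. Let $\hat\Pi_t'$ project onto the span of $\hat\psi_1,\ldots,\hat\psi_{J_t}$. Put

$$x=\|(I-\hat\Pi_t)\Phi S\|,\qquad y=\|(I-\hat\Pi_t')\Psi S\|.$$

The operator $(I-\hat\Pi_t)\hat A^*=\hat A^*(I-\hat\Pi_t')$ has norm at most $t$. Therefore

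$$x=\|(I-\hat\Pi_t)A^*\Psi\|\le\Delta+t\|(I-\hat\Pi_t')\Psi\|\le\Delta+y/2.$$

Symmetrically $y\le\Delta+x/2$, whence $x\le2\Delta$. The part of $g$ with $s_j\ge2t$ equals $\Phi S(S^{-1}\Phi^*g)$, and the lemma follows. $\square$

Define $g^*=\sum_{s_j\ge\eta_K}b_j\phi_j$.

LEMMA 4.3. *With probability $1-O(n^{-1})$, for all $t\in\mathcal T$,*

$$\|\hat g_t-g\|\le2\rho_t+\|g-g^*\|+2\Delta\rho_t/t+v_t/2.$$

PROOF. Condition on the first half of the sample, and fix $t$ with $J_t\ge1$; the case $J_t=0$ is trivial. Regard $\hat\Phi$ and $\hat\Psi$ also as isometries from $\mathbb R^{J_t}$ into $L_2$, and write $\tilde A=\tilde A_K$. Then $\hat Q=\hat\Psi^*\tilde A\hat\Phi$.

Since $\phi_j=A^*\psi_j/s_j$, the Cauchy–Schwarz inequality gives $\sup|g^*|\le D^2/\eta_K$. By (2.1), $h=P_Kg^*$ satisfies $\sup|h|\le c(n/K)^{1/2}$, and $\sup|\hat\Psi(w)|\le cK^{1/2}$. Consequently the vectors

$$\xi_i=\hat\Psi(W_i)\{\tilde Y_i-h(X_i)\},\qquad i>n/2,$$

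are bounded by $cn^{1/2}$. For unit vectors $a$ we have $E(a^\top\xi_i)^2\le c$, because $f$, $E(Y^2|W)$ and $\|h\|$ are at most $D$. It follows that the average $\bar\xi$ satisfies $E|\bar\xi-E\bar\xi|\le c(J_t/n)^{1/2}$.

Markov's inequality gives $P(\tilde Y_i\ne Y_i)\le D^2J_t/n$. By the Cauchy–Schwarz inequality, therefore,

$$|E\bar\xi-\hat\Psi^*A(g-h)|\le c(J_t/n)^{1/2}.$$

Apply (4.1) with $x=2\log n$. If $\kappa_1$ is large enough then, with probability at least $1-n^{-2}$,

$$|\bar\xi-\hat\Psi^*A(g-h)|\le tv_t/4. \tag{4.3}$$

There are $O(\log n)$ thresholds, so we may assume (4.3) for all of them, together with the event of Lemma 4.1.

Now $\bar\xi=\hat\mu-\hat\Psi^*\tilde Ah$ and $h-\hat\Pi_tg\in V_K$. Hence

$$\hat\mu-\hat Q\hat\Phi^*g=\{\bar\xi-\hat\Psi^*A(g-h)\}+\hat\Psi^*A(g-\hat\Pi_tg)+\hat\Psi^*(\tilde A-A_K)(h-\hat\Pi_tg).$$

The second term has norm at most $\Delta\rho_t$, because $\hat\Psi^*\hat A(I-\hat\Pi_t)=0$. The third has norm at most $\eta_K(\rho_t+\|g-g^*\|)$, because $h-\hat\Pi_tg=P_K(g^*-\hat\Pi_tg)$.

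Finally, $\hat Q$ is within $2\eta_K\le t/2$ of $\mathrm{diag}(\hat s_1,\ldots,\hat s_{J_t})$, so $\|\hat Q^{-1}\|\le2/t$. Since $\hat g_t-\hat\Pi_tg=\hat\Phi\hat Q^{-1}(\hat\mu-\hat Q\hat\Phi^*g)$, the result follows. $\square$

4.2. *Proofs of Theorems* 3.1–3.3. The loss is at most $4D^2$, so we may work on the events of Lemmas 4.1 and 4.3. For both choices of $K$ there is a constant $c_1\ge1$ such that

$$\Delta+\eta_K\le c_1\delta. \tag{4.4}$$

For $K=K_r$ this follows from (3.1). For $K=\hat K$, let $K^*\asymp n^{p/(2r+p)}$ be an element of $\mathcal K$ from which onwards the bound (3.1) gives $\|A-A_{K'}\|\le\eta_{K'}$. Then $\|\hat A_{K'}-A\|\le2\eta_{K'}$ for $K'\ge K^*$. Hence $\hat K\le K^*$ and $\Delta\le6\eta_{K^*}$, which proves (4.4).

Let $t\le1$ be a power of $2$ with $t\ge4c_1\delta$, so that $t\in\mathcal T$. Suppose that

$$\text{either }\ K=K_r\quad\text{or}\quad4\Delta\rho_t\le tv_t. \tag{4.5}$$

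For $t'\le t$ in $\mathcal T$ we have $\rho_{t'}\le\rho_t$ and $t'v_{t'}\ge tv_t$. In the first case of (4.5), $\Delta\le c\eta_K\le ct'$. In the second, $2\Delta\rho_{t'}/t'\le v_{t'}/2$. In either case Lemma 4.3 gives

$$\|\hat g_{t'}-g\|\le B+v_{t'}\quad\text{for all }t'\le t,\qquad\text{where }B=c\rho_t+\|g-g^*\|.$$

It follows that $H(t)\le2B$. If $\hat t\le t$, then

$$\|\hat g_{\hat t}-\hat g_t\|\le H(t)+2v_{\hat t}\le2H(t)+2v_t.$$

If $\hat t>t$, then

$$\|\hat g_{\hat t}-\hat g_t\|\le H(\hat t)+2v_t\le H(t)+4v_t.$$

Thus $\|\hat g-g\|\le5(B+v_t)$.

Put $N(t)=\#\{j:s_j\ge t\}$. As $\Delta\le t/2$, Weyl's inequality gives $N(3t/2)\le J_t\le N(t/2)$. Combining these bounds with Lemma 4.2 and (4.4), we obtain

$$\|\hat g-g\|^2\le c\Big\{\sum_{s_j<2t}b_j^2+\sum_jb_j^2\min(1,\delta^2/\lambda_j)+\frac{N(t/2)+\log^2n}{nt^2}\Big\}. \tag{4.6}$$

The first two terms on the right also bound $\rho_t^2$, whether or not (4.5) holds.

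For Theorem 3.1, define $t_n$ by $t_n^{-2-2/\alpha}=nR_n$, and note that $t_n\le n^{-\alpha/\{2(2\beta+\alpha)\}}$. Take $t$ to be the least power of $2$ exceeding $\max(t_n,4c_1\delta)$. By A.3 and (3.2), the first term of (4.6) is

$$O(t^{2(2\beta-1)/\alpha})=O(R_n).$$

The second is $O(R_n)$ by A.3 and (1.3). The third is $O(n^{-1}t^{-2-2/\alpha})=O(R_n)$. This proves Theorem 3.1.

For Theorem 3.2, take $t\asymp\max\{n^{-1/(2\nu+2+2/\alpha_0)},\delta\}$. By A.4 and (3.1), the three terms of (4.6) are of orders at most $t^{2\nu}$, $\delta^{2\min(\nu,1)}$ and $n^{-1}t^{-2-2/\alpha_0}$. Each is $O(R_n')$.

For Theorem 3.3 we take $t$ as for Theorem 3.1, and need only verify the second case of (4.5). We claim that $\delta=o(t_n)$. Since $n^{-1}=\delta^{2+p/r}$, this is equivalent to $R_n=o(\delta^{p/r-2/\alpha})$. The first term of $R_n$ satisfies this bound because $4r\beta>p\alpha$. The second is $O(\delta^{2\min(2\beta-1,\alpha)/\alpha}\log n)$, and satisfies it by (3.3).

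Hence $t\asymp t_n$ and $\Delta=o(t)$. Moreover $J_t\ge N(3t/2)\ge ct^{-2/\alpha}$, so $v_t^2\ge cR_n$, while $\rho_t^2=O(R_n)$. Therefore $\Delta\rho_t=o(tv_t)$, as required. $\square$

4.3. *Proof of Theorem* 3.4. In this section and the next, constants do not depend on $C$, which is fixed last.

Given $g$ and a density $f$ with uniform marginals, let $P(f,g)$ be the law under which $(X,W)$ has density $f$ and $Y=(Ag)(W)+V$. Here $V$ is $N(0,1)$ and independent of $(X,W)$. This law satisfies (1.1), and $E(Y^2|X,W)\le1+(\sup f)^2\|g\|^2$. If $f_0\ge\frac12$, the Kullback–Leibler divergence satisfies

$$\mathrm{KL}\{P(f,g),P(f_0,g_0)\}\le2\iint(f-f_0)^2+\tfrac12\|Ag-A_0g_0\|^2. \tag{4.7}$$

We use Fano's lemma with the Varshamov–Gilbert bound ([23], Chapter 2), in the following form.

(F) *Let $P_\theta$, for $\theta\in\{-1,1\}^M$, have regression functions $g_\theta$ with $\|g_\theta-g_{\theta'}\|^2\ge a^2|\theta-\theta'|^2/M$. Suppose that $M$ is large and that, for some law $P_0$, $n\,\mathrm{KL}(P_\theta,P_0)/M$ is below a small absolute constant for all $\theta$. Then every estimator has maximum risk at least $ca^2$.*

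*Step 1: a reference density.* Partition $\mathbb Z^p\setminus\{0\}$ into the shells

$$\Lambda_l=\{k:\ 4^l/3<|k|_\infty<4^{l+1}/3\},\qquad l\ge0,$$

so that $\#\Lambda_l\asymp4^{lp}$. The Rudin–Shapiro signs $\tau_0,\tau_1,\ldots$ satisfy $|\sum_{k<m}\tau_ke^{2\pi ikx}|\le cm^{1/2}$ for all $m$ and $x$ [21]. Put $\omega_k=\tau_{|k_1|}\cdots\tau_{|k_p|}$. Each shell is a difference of two cubes, so

$$\Big|\sum_{k\in\Lambda_l}\omega_ke^{2\pi ik\cdot x}\Big|\le c\,4^{lp/2}.$$

Define the real, symmetric function

$$f_0(x,w)=1+\sum_{l\ge0}\sigma_l\sum_{k\in\Lambda_l}\omega_ke^{2\pi ik\cdot(x-w)}, \tag{4.8}$$

where

$$\sigma_l=c_04^{-lp\alpha/2}\ \text{ for }\mathcal G,\qquad \sigma_l=c_02^{-|l-L|}4^{-l(r+p/2)}\ \text{ for }\mathcal S.$$

Here $c_0$ is small, and $L$ will be chosen below.

The $l$th term of (4.8) has degree at most $4^{l+1}$. It is bounded by $c\,\theta_l4^{-lr}$, where $\theta_l=\sigma_l4^{l(r+p/2)}\le c_0$. If $r$ is an integer, $\sum_l\theta_l$ is also bounded; for $\mathcal G$ this is admissibility. By Bernstein's inequality and inverse theorem [25], $f_0$ has the required smoothness. For small $c_0$ it is a density with $f_0\ge\frac12$ and uniform marginals.

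The corresponding operator $A_0$ is self-adjoint and nonsingular. Its eigenvalues are $1$, for the constant function, and $\omega_k\sigma_l$, for sines and cosines with frequency $k\in\Lambda_l$. In the case of $\mathcal G$, therefore, $\lambda_j\asymp j^{-\alpha}$. In any eigenbasis of $A_0$ the matrix $(d_{jk})$ is diagonal, so the summability condition holds.

Choose $k_l\in\Lambda_l$ such that $\omega_{k_l}$ is a most frequent sign in $\Lambda_l$, and put $\zeta_l(x)=2^{1/2}\cos(2\pi k_l\cdot x)$. The eigenspace containing $\zeta_l$ has dimension of order $4^{lp}$. It has an orthonormal basis in which all coordinates of $\zeta_l$ are equal. With this basis, $\sum_l\pm a_l\zeta_l$ satisfies A.3 whenever

$$0\le a_l\le4^{lp(1/2-\beta)}. \tag{4.9}$$

The multiplicities are inessential: arbitrarily small changes to the eigenvalues, keeping the eigenfunctions fixed, make them simple.

*Step 2: the first term of the rate.* Let $\phi^{(1)},\ldots,\phi^{(M)}$ be an orthonormal eigenbasis for the frequencies in $\Lambda_L$, where $M=\#\Lambda_L$. Take $a=4^{Lp(1/2-\beta)}$ for $\mathcal G$ and $a=\sigma_L^\nu$ for $\mathcal S$, and choose $L$ so that $n\sigma_L^2a^2\asymp M$. Put

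$$g_\theta=\varepsilon aM^{-1/2}\sum_j\theta_j\phi^{(j)}.$$

The laws $P(f_0,g_\theta)$ are in the class. By (4.7), $n$ times their divergence from $P(f_0,0)$ is at most $c\varepsilon^2M$. For small $\varepsilon$, (F) gives the lower bound $ca^2$. This is of order $n^{-(2\beta-1)/(2\beta+\alpha)}$ for $\mathcal G$, and $n^{-\nu/(\nu+1+1/\alpha_0)}$ for $\mathcal S$.

*Step 3: moving the eigenfunctions.* Choose $m$ with $4^m\asymp n^{1/(2r+p)}$, and now put $M=4^{mp}$. Then $4^{-mr}\asymp\delta$ and $n\delta^2\asymp M$.

Let $\chi_1,\ldots,\chi_M$ be the $p$-fold tensor products of the periodized Meyer wavelets at scale $4^{-m}$ [20]. They are real and orthonormal, their frequencies lie in $\Lambda_m$, and $\sum_j|\chi_j|\le cM^{1/2}$. Hence $e_\theta=M^{-1/2}\sum_j\theta_j\chi_j$ satisfies

$$\|e_\theta\|=1,\quad \sup|e_\theta|\le c,\quad \|A_0e_\theta\|=\sigma_m=o(\delta),\quad \sup|A_0e_\theta|\le\sigma_m(\#\Lambda_m)^{1/2}\le c\delta. \tag{4.10}$$

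LEMMA 4.4. *Let $g_0$ and $y$ be real trigonometric polynomials with frequencies in $\bigcup_{l<m}\Lambda_l$. Suppose that $g_0$ satisfies A.3 (for $\mathcal G$) or A.4 (for $\mathcal S$) relative to $A_0$, with a constant not depending on $n$. Suppose also that $\sup|y|\le1$ and $\sup|A_0y|\le\delta$. Then the minimax risk is at least $c\langle g_0,y\rangle^2$.*

PROOF. For small $\varepsilon>0$, define a unit vector and a reflection by

$$u_\theta=\varepsilon y+(1-\varepsilon^2\|y\|^2)^{1/2}e_\theta,\qquad O_\theta h=h-2\langle u_\theta,h\rangle u_\theta.$$

Put $A_\theta=O_\theta A_0O_\theta$ and $g_\theta=O_\theta g_0$. In the basis $O_\theta\phi_j$, the quantities $\lambda_j$, $b_j$ and $d_{jk}$ are the same as for $(A_0,g_0)$.

Writing $u=u_\theta$, the kernel $f_\theta$ of $A_\theta$ is given by

$$f_\theta(x,w)-f_0(x,w)=-2u(x)(A_0u)(w)-2(A_0u)(x)u(w)+4\langle u,A_0u\rangle u(x)u(w).$$

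By (4.10), this is a trigonometric polynomial of degree at most $4^{m+1}$, bounded by $c\delta\le c4^{-mr}$. Bernstein's inequality shows that $f_\theta$ has the required smoothness. Also $f_\theta>0$, and its marginals are uniform because $\int u=\int A_0u=0$. So $P(f_\theta,g_\theta)$ is in the class.

Next, $\|A_0u\|\le\varepsilon\delta+\sigma_m\le2\varepsilon\delta$. Thus $f_\theta-f_0$ and

$$A_\theta g_\theta-A_0g_0=-2\langle A_0u,g_0\rangle u$$

both have $L_2$ norm at most $c\varepsilon\delta$. By (4.7), $n$ times the divergence of $P(f_\theta,g_\theta)$ from $P(f_0,g_0)$ is at most $c\varepsilon^2M$.

Finally, $g_0$ is orthogonal to every $e_\theta$, so

$$g_\theta-g_{\theta'}=-2\varepsilon\langle g_0,y\rangle(1-\varepsilon^2\|y\|^2)^{1/2}(e_\theta-e_{\theta'}).$$

The lemma now follows from (F). $\square$

*Step 4: the second term of the rate.* For $\mathcal G$, let $a_l=4^{lp(1/2-\beta)}$, as permitted by (4.9). We treat the three cases of (3.2).

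If $2\beta-1<\alpha$, let $L$ be the least integer with $\sigma_L\le\delta$. Then $L<m$, since $\sigma_{m-1}=o(\delta)$. Take $g_0=a_L\zeta_L$ and $y=\zeta_L/2$. This gives $\langle g_0,y\rangle^2\asymp\delta^{2(2\beta-1)/\alpha}$.

If $2\beta-1>\alpha$, take $g_0=\zeta_0$ and $y=\delta\zeta_0/2$. This gives $\langle g_0,y\rangle^2\asymp\delta^2$.

If $2\beta-1=\alpha$, then $a_l=\sigma_l/c_0$. Let $L=\lfloor c_2\log n\rfloor$, and consider the Riesz product (compare [25])

$$z(x)=\mathrm{Im}\prod_{j=1}^L\{1+iL^{-1/2}\cos(2\pi k_{2j}\cdot x)\}.$$

It satisfies $|z|\le(1+1/L)^{L/2}<2$. Since $|k_{2j+2}|_\infty>4|k_{2j}|_\infty$, the frequencies arising on expanding the product are distinct. Hence $\int z=0$ and $\langle z,\zeta_{2j}\rangle=(2L)^{-1/2}$. Take

$$g_0=\sum_{j=1}^L\omega_{k_{2j}}a_{2j}\zeta_{2j},\qquad y=\tfrac12\delta A_0^{-1}z.$$

The frequencies of $z$ lie in shells of index at most $2L+1$, so $\sup|y|\le\delta e^{cL}$. If $c_2$ is small, then $\sup|y|\le1$ and $2L+1<m$. Lemma 4.4 therefore applies, with $\langle g_0,y\rangle^2\asymp\delta^2L\asymp\delta^2\log n$.

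For $\mathcal S$, take $g_0=\sigma_L^\nu\zeta_L$. If $\nu\le1$, let $L$ be the least integer with $c_04^{-L(r+p/2)}\le\delta$, and put $y=\zeta_L/2$. If $\nu>1$, let $L=0$ and $y=\delta\zeta_0/2$. In both cases $\langle g_0,y\rangle^2\asymp\delta^{2\min(\nu,1)}$.

Together with Step 2, these bounds prove the theorem. $\square$

4.4. *Proof of Theorem* 3.5. The two minimax rates follow from Theorems 3.1 and 3.4.

Use (4.8) with $\sigma_l=c_04^{-20l}$, but with every $\omega_k$ equal to $1$. The $l$th term is then $O(4^{-19l})$, so $f_0$ has twelve bounded derivatives. Choose $L$ with $4^L\asymp n^{1/45}$, and put $\zeta=\zeta_L$ and $g_0=4^{-L/2}\zeta$. By (4.9), $P_0=P(f_0,g_0)$ belongs to $\mathcal G_1$. Note that

$$\|g_0\|\asymp n^{-1/90},\qquad \sigma_L\asymp n^{-4/9}.$$

Define $e_\theta$ as in Step 3, now with $M=4^m\asymp n^{2/5}$. Put $s=\varepsilon/M$ and

$$f_\theta(x,w)=f_0(x,w)+s\{\zeta(x)e_\theta(w)+e_\theta(x)\zeta(w)\},\qquad g_\theta=A_\theta^{-1}A_0g_0.$$

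Each $f_\theta$ is a density with uniform marginals and bounded first derivatives. Its operator $A_\theta$ agrees with $A_0$ on the orthogonal complement of $\{\zeta,e_\theta\}$. On the span of these two functions it has the matrix

$$\begin{pmatrix}\sigma_L&s\\ s&\sigma_m\end{pmatrix},$$

whose eigenvalues are $\pm s\{1+o(1)\}$. Only two eigenvalues have changed, so still $\lambda_j\asymp j^{-40}$. The two new ones have indices $j\asymp s^{-1/20}\asymp n^{1/50}$.

The function $g_\theta$ lies in the span of the two new eigenfunctions, and

$$\|g_\theta\|\le2\sigma_L\|g_0\|/s=O(n^{-1/18})=o(j^{-2}).$$

Thus $P_\theta=P(f_\theta,g_\theta)$ belongs to $\mathcal G_2$, and $\|g_\theta\|=o(\|g_0\|)$.

The law of $Y$ given $(X,W)$ is the same under $P_\theta$ as under $P_0$. Moreover,

$$\iint(f_\theta-f_0)(f_{\theta'}-f_0)/f_0=s^2M^{-1}\theta^\top\Gamma\theta',$$

where $\Gamma$ is the Gram matrix, with weight $1/f_0$, of the functions $\zeta(x)\chi_j(w)+\chi_j(x)\zeta(w)$. These functions are orthogonal with squared norm $2$, so $\|\Gamma\|\le4$.

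Let $\bar P$ be the average of $P_\theta^{\otimes n}$ over $\theta$, and let $\theta,\theta'$ be independent and uniformly distributed. The chi-squared divergence satisfies

$$1+\chi^2(\bar P,P_0^{\otimes n})=E(1+s^2M^{-1}\theta^\top\Gamma\theta')^n\le E\exp(ns^2M^{-1}\theta^\top\Gamma\theta')\le\exp(8n^2s^4/M)\le e^{c\varepsilon^4}.$$

For small $\varepsilon$, any test of $P_0^{\otimes n}$ against $\bar P$ therefore has error probabilities summing to at least $\frac12$. Apply this to the test that accepts $P_0$ when $\|\check g\|>\frac12\|g_0\|$. It follows that the risk of $\check g$ is at least $c\|g_0\|^2\asymp n^{-1/45}$, under $P_0$ or under some $P_\theta$. $\square$
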